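\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fF}{\mathfrak{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}

\title{The measures on permutations of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden showed that the class of finite sets with two total orders has 37 measures, and asked for the number $a(n)$ of measures when there are $n$ orders. We classify the measures for every $n$. Each is given by a product formula attached to a system of nested cycles on the set of orders. We deduce an exact recursion for $a(n)$, whose first values are $4$, $37$, $2466$, $488134$, and we show that $a(n)=n!^2(c+o(1))^n$ for an explicit constant $c=11.803\ldots$
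\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Measures}

Let $\fF$ be a Fra\"iss\'e class. Following Harman and Snowden \cite{HS}, a \defn{measure} on $\fF$ is a function $\mu$ from embeddings in $\fF$ to a commutative ring that sends isomorphisms to~1, is multiplicative in compositions, and satisfies
\[ \mu(Y \to X)=\sum_{X'} \mu(Y' \to X') \]
for all embeddings $Y \to X$ and $Y \to Y'$, where $X'$ runs over the amalgamations of $X$ and $Y'$ over $Y$. Measures valued in $k$ correspond to homomorphisms to $k$ from a universal ring $\Theta(\fF)$. Each measure gives a rigid tensor category, and this is the main reason for wanting to classify them.

\subsection{Permutations}

Let $\fF_n$ be the class of \defn{$n$-dimensional permutations}, that is, finite sets with $n$ total orders. Nekrasov and Snowden \cite[Theorem~1.1 and \S 1.3(a)]{NS} proved that
\begin{equation} \label{eq:NS}
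\Theta(\fF_n) \cong \bZ^{a(n)}
\end{equation}
for some integer $a(n)$, and bounded $a(n)$ by roughly $\exp(\exp(n^2 \log n))$. It is therefore enough to understand $\bZ$-valued measures, and from now on all measures are $\bZ$-valued.

The value $a(1)=4$ is in \cite{HS}. The main theorem of \cite{Sno} is that $a(2)=37$; the measures are found by solving polynomial equations on a computer, and are given as a table. That paper asks for a combinatorial description of their values, and for $a(n)$ in general \cite[\S 1.5(a),(b)]{Sno}. It also notes that for $n=3$ its method leads to a system in 1,999,581 unknowns.

\subsection{The main results}

We solve both problems. In \S \ref{ss:formula} we define a function $m_{T,\theta,E}$ on one-point extensions by a short recursive formula. Here $T$ is a \defn{hierarchy}, which is a system of nested cycles on $\{1,\ldots,n\}$ with some signs, $\theta$ is a \defn{twist}, and $E$ is a \defn{boundary condition}.

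\begin{theorem} \label{thm:class}
For every $n \ge 1$, the measures on $\fF_n$ are exactly the functions $m_{T,\theta,E}$. They take values in $\{-1,0,1\}$, and the measure determines $T$ and $\theta$.
\end{theorem}

Different boundary conditions can give the same measure. We determine when this happens, and obtain the following.

\begin{theorem} \label{thm:count}
The numbers $a(n)$ are given by the recursion in \S \ref{ss:rec}. In particular,
\[ \Theta(\fF_2) \cong \bZ^{37}, \qquad \Theta(\fF_3) \cong \bZ^{2466}, \qquad \Theta(\fF_4) \cong \bZ^{488134}. \]
\end{theorem}

\begin{theorem} \label{thm:growth}
We have
\[ \lim_{n \to \infty} \left( \frac{a(n)}{n!^2} \right)^{1/n} = \frac{32}{4-(1+e^{-2})^2} = 11.803\ldots \]
\end{theorem}

The proofs do not use a computer. Their only outside inputs are \eqref{eq:NS} and the presentation of $\Theta$ recalled in \S \ref{ss:axioms}.

\begin{remark}
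Some ingredients have precedents. Twins appear in Snowden's classification of measures on partial orders \cite{posets}, and relation \eqref{eq:cross} resembles the quadratic relations for the colored circle \cite{colored}. Repeated contraction of cycles is familiar from the Chu--Liu--Edmonds algorithm and the Freidlin--Wentzell hierarchy of cycles. One step in \S \ref{ss:merge} is a version of the argument for Arrow's theorem.
\end{remark}

\subsection{Outline}

We fix notation in \S \ref{s:cells} and construct the measures in \S \ref{s:constr}. We show that there are no others in \S \ref{s:bounded} and \S \ref{s:unbounded}, count them in \S \ref{s:count}, and prove Theorem~\ref{thm:growth} in \S \ref{s:growth}. Appendix~\ref{s:small} treats $n \le 4$.

\section{Cells} \label{s:cells}

\subsection{Notation}

Let $I=\{1,\ldots,n\}$ index the orders. We write $[P]$ for the truth value of $P$, and $Y+x$ for a structure obtained by adding a point $x$ to $Y$. For distinct points $x,t$, define $s(x,t) \in \{\pm 1\}^I$ by $s(x,t)_i=+1$ if and only if $x <_i t$.

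A \defn{side} is a pair $(i,\sigma) \in I \times \{\pm 1\}$. A \defn{face} is a set of sides with at most one side for each $i$. We identify a face with a $\pm 1$-valued function on a subset of $I$, its \defn{support}.

A \defn{cell} $(x|Y)$ is a one-point extension $Y \subset Y+x$. Its \defn{wall} on the side $(i,+1)$ is the successor of $x$ in order $i$, and its wall on $(i,-1)$ is the predecessor. A side without a wall is \defn{free}, and a set of sides is free if all its members are. If $Y \ne \emptyset$, the free sides form the \defn{face of the cell}. The cell is \defn{bounded} if no side is free.

For a wall $t$, let $J_t$ be the set of orders in which $t$ is adjacent to $x$. If $C \subset J_t$, we call $t$ a \defn{$C$-wall} with \defn{direction} $s(x,t)|_C$. A cell has at most two $C$-walls, and if it has two then their directions are opposite.

\subsection{The equations} \label{ss:axioms}

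By \cite[Proposition~2.7]{HNS} (see also \cite[\S 2.2, \S 3.1]{Sno}), a measure on $\fF_n$ is the same as an isomorphism-invariant function $m$ on cells satisfying
\begin{gather}
m(x|Y)=[J=I]+\sum m(x|Y+t), \tag{A} \\
m(x|Y)\,m(y|Y+x)=m(y|Y)\,m(x|Y+y). \tag{F}
\end{gather}
In (A), $Y+x$ and $Y+t$ are given, $J$ is the set of orders in which $x$ and $t$ lie in the same gap of $Y$, and the sum is over the $2^{|J|}$ ways of ordering $x$ and $t$. In (F), $Y+x+y$ is any structure. The case $J=\emptyset$ of (A) shows that points other than walls can be added or deleted freely.

\subsection{Moving walls} \label{ss:move}

The position of a new point can be chosen independently in each order. We use this constantly. For instance, if $x$ and $y$ lie in different gaps in some orders, we can give $y$ any new walls in those orders without changing the walls of $x$.

To \defn{split} a cell in order $i$ is to apply (A) with $J=\{i\}$. For $n \ge 2$ this expresses its value as a sum over two pieces, in each of which the new point occupies one side.

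We will use the following principle. Let $\Delta$ be additive under splitting, and let $\gamma$ be a face. Suppose that, for the cells under consideration, $\Delta$ vanishes on any piece in which the new point occupies a side in $\gamma$. Then \emph{$\Delta$ does not depend on the walls on the sides $-\gamma$}. Indeed, splitting replaces these walls one side at a time by new points without changing $\Delta$, and any two choices of walls can be replaced by the same new points.

\section{Construction of the measures} \label{s:constr}

\subsection{The formula} \label{ss:formula}

A \defn{hierarchy} $T$ on $I$ consists of the following data.
\begin{enumerate}[(a)]
\item A rooted tree of non-empty subsets of $I$, called \defn{clusters}. The root is $I$, and each cluster is either a leaf or is partitioned by $r \ge 2$ children. A leaf that is not a singleton is called \defn{thick}.
\item For each cluster $B \ne I$, an element $q(B)$ of a sibling $B^+$ of $B$. We require that $B \mapsto B^+$ permute the children of each non-leaf in a single cycle.
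\item For each leaf $L$, a vector $\zeta_L \in \{\pm 1\}^L$, equal to $+1$ if $L$ is a singleton. The \defn{ends} of $L$ are $\pm \zeta_L$, and $\eta_L$ is the end whose first entry is $+1$.
\item For each non-leaf $C \ne I$, an end $\eta_C$ of $C$. Here the \defn{ends} of a non-leaf $C$ are the $2^r$ vectors $\delta \in \{\pm 1\}^C$ with $\delta|_B=\pm\eta_B$ for every child $B$.
\end{enumerate}
A \defn{twist} $\theta$ is either the empty set or, if $I$ is not a leaf, a pair of opposite ends of $I$. For a cluster $B \ne I$ and a non-leaf $C$, put
\[ k_B(\gamma)=[\gamma|_B=\gamma_{q(B)}\eta_B], \qquad \lambda_C=-\prod_{B \text{ child of } C} (\eta_{B^+})_{q(B)}. \]

Let $E$ be a set of ends of clusters. We say that $B$ is \defn{matched} at a face $\gamma$ if the support of $\gamma$ contains $B$ and $q(B)$, and
\[ \gamma|_B=\pm\eta_B, \qquad [\gamma|_B \in E]=k_B(\gamma). \]
An end $\delta$ of $C$ is \defn{pure} if every cluster $B \subsetneq C$ is matched at $\delta$. We call $E$ a \defn{boundary condition} if all its members are pure.

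Given these data, define functions on cells $(x|Y)$, working up from the leaves:
\begin{align*}
p_C &= \begin{cases} -[\text{$\zeta_C$ is free or is the direction of a $C$-wall}] & \text{if $C$ is a leaf,} \\ \lambda_C \prod_{B \text{ child of } C} m_B & \text{otherwise,} \end{cases} \\
\mu_C &= p_C+\#\{\text{free ends of $C$ that belong to $E$}\}, \\
m_C &= \mu_C+\sum_{C\text{-walls } t} k_C(s(x,t)) \qquad (C \ne I).
\end{align*}
Finally, put
\[ m_{T,\theta,E}=\begin{cases} \mu_I & \text{if $\theta=\emptyset$,} \\ -\mu_I-\#\{\text{$I$-walls with direction in $\theta$}\} & \text{otherwise.} \end{cases} \]
The functions $p_C$ and $\mu_C$ involve only the orders in $C$, so we may regard them as functions on the class $\fF_C$ of sets with orders indexed by $C$. On bounded cells, $E$ plays no role.

If $B$ is matched at $\delta$, then $\delta|_B$ determines $\delta_{q(B)}$. Going around the cycle, we see that two pure ends of a cluster that share a side are equal. Thus a cluster has at most two pure ends, and if it has two then they are opposite.

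\subsection{Straight directions}

Two points of a structure in $\fF_C$ are \defn{$\eta$-twins} if they are adjacent in every order and their sign vector is $\pm\eta$. A measure $\mu$ on $\fF_C$ is \defn{straight along $\eta$} if, for any $\eta$-twins in $Y$, we have $\mu(x|Y)=-1$ when $x$ lies between them in all orders, and $\mu(x|Y)=0$ when $x$ lies between them in some but not all orders. If $x$ lies between them in no order, (A) then shows that deleting one twin does not change $\mu(x|Y)$.

\begin{lemma} \label{lem:straight}
Let $\mu$ be a measure on $\fF_C$ that is straight along $\eta$.
\begin{enumerate}[(a)]
\item On a cell with a $C$-wall of direction $\pm\eta$, the value of $\mu$ is $0$ or $-1$.
\item Fix $Y+x+y$. Let $k$ be a symmetric $\{0,1\}$-valued function on pairs of points that vanishes unless the sign vector is $\pm\eta$. Suppose that $s(x,y)=s(y,t)$ and $k(x,y)=k(y,t)$ together imply $k(x,t)=k(x,y)$, and likewise with $x$ and $y$ exchanged. Then $m=\mu+\sum_{C\text{-walls } t} k(\cdot,t)$ satisfies {\rm (F)} for $x,y,Y$.
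\end{enumerate}
\end{lemma}

\begin{proof}
Call a $C$-wall of direction $\pm\eta$ a corner.

(a) Let the cell be $(x|Y)$, with value $p$. Place $y$ between $x$ and the corner in all orders. Then (F) reads $-p=p^2$.

(b) First suppose $x$ and $y$ lie in different gaps of $Y$ in some order. For a corner $t$ of $(x|Y)$, straightness gives $\mu(y|Y+x)=\mu(y|Y)$ if $t$ remains a corner of $(x|Y+y)$, and $\mu(y|Y+x)=0$ otherwise. The same holds with $x$ and $y$ exchanged. If $t'$ is a corner of $(y|Y)$, then $t$ remains a corner if and only if $t'$ does. Indeed, this is clear if no gap is shared; otherwise $t$ and $t'$ have opposite directions, and both conditions say that $s(y,x)=s(x,t)$ in the shared orders. Expanding the two sides of (F), the terms now agree in pairs.

Now suppose $x$ and $y$ share all gaps. If there is no corner, (F) follows from (F) for $\mu$ and the symmetry of $k$. Suppose there is a corner $t$. If $s(x,y) \ne \pm\eta$, both sides of (F) vanish by straightness. Otherwise we may assume that $y$ lies between $x$ and $t$. Put $p=\mu(x|Y)$, $k_0=k(x,y)$, $a_x=k(x,t)$ and $a_y=k(y,t)$. Define $b_x,b_y$ in the same way from the opposite corner, or as~0 if there is none. If there is one, then $p=-1$. The hypothesis on $k$ gives
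\[ a_x(k_0+a_y-1)=k_0a_y, \qquad b_y(p+k_0+b_x)=k_0b_x. \]
Using these, the difference of the two sides of (F) is
\[ (p+a_x+b_x)(k_0+a_y-1)-(p+a_y+b_y)(p+k_0+b_x)=-(p+1)(p+b_x)=0. \qedhere \]
\end{proof}

\subsection{Verification of the equations}

\begin{proposition} \label{prop:exist}
Each $\mu_C$ is a measure on $\fF_C$ that is straight along every end of $C$, and each $m_C$ satisfies {\rm (F)}. The function $m_{T,\theta,E}$ is a measure with values in $\{-1,0,1\}$.
\end{proposition}

\begin{proof}
We use induction on $C$, and first show that $p_C$ is a measure that is straight along all ends. Write $t_\delta$ for an auxiliary point placed beyond all others in the direction $\delta$.

\textit{Leaves.} After adding $t_{\zeta_C}$, we have $p_C=-1$ exactly when there is a $C$-wall of direction $\zeta_C$. In (A), such a wall survives in exactly one term, and $t$ is such a wall in exactly one term if $J=C$. Both sides of (F) equal~1 if $x$ and $y$ each have a twin in the direction $\zeta_C$ in $Y+x+y$, and~0 otherwise. Straightness is clear.

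\textit{Non-leaves.} The factors of $p_C$ satisfy (F), so $p_C$ does. Index the terms of (A) by $\epsilon=s(x,t)$. The factor $m_B(x|Y+t)$ is a function of $\epsilon|_B$ plus $[B \subset J]\,k_B(\epsilon)$. By (A) for $\mu_B$, its sum over $\epsilon|_B$, with $\epsilon_{q(B)}$ fixed, is $m_B(x|Y)$.

If $J \ne C$, choose $B \not\subset J$. Its factor does not involve $\epsilon_{q(B)}$, so we can sum over $B^+,B^{++},\ldots,B$ in turn, and (A) follows.

If $J=C$, the sum is $\lambda_C$ times the trace of a product of $2 \times 2$ matrices. The $(\sigma,\sigma')$ entry of the matrix for $B^+$ is the sum of $m_{B^+}(x|Y+t)$ over those $\epsilon|_{B^+}$ with $\epsilon_{q(B)}=\sigma$, taken with $\epsilon_{q(B^+)}=\sigma'$. This matrix has left eigenvector $(1,1)$ with eigenvalue $m_{B^+}(x|Y)$, and right eigenvector $(1,-1)$ with eigenvalue $(\eta_{B^+})_{q(B)}$. The matrices are thus simultaneously triangular, and the trace is $\prod_B m_B(x|Y)-\lambda_C$. This proves (A).

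Let $\delta$ be an end, with $\delta|_B=\sigma_B\eta_B$, and let $x$ lie between $\delta$-twins in exactly the orders $K \ne \emptyset$. If $K$ meets a child $B$, then $m_B=0$ unless $K$ contains $B$ and $q(B)$, in which case $m_B=-1+2k_B(\delta)=\sigma_B\sigma_{B^+}(\eta_{B^+})_{q(B)}$. So $p_C=0$ unless $K=C$, and then $p_C=-1$.

\textit{The added terms.} Let $\delta \in E$ be an end of $C$. Adding $t_\delta$ does not change $m_B$ for any $B \subsetneq C$, by induction on $B$: the only end of $B$ in $E$ that can meet $\delta$ is $\delta|_B$, and its contribution is replaced by the equal wall term $k_B(\delta)$. So adding $t_\delta$ does not change $p_C$. Add $t_\delta$ for each of the at most two such $\delta$, and apply Lemma~\ref{lem:straight}(b) to $p_C$ with $k(\cdot,t)=[t \text{ is auxiliary}]$. This gives (F) for $\mu_C$. The extra terms do not affect (A) or straightness.

Applying the lemma to $\mu_C$ with $k=k_C \circ s$ gives (F) for $m_C$. Applying it to $\mu_I$ with $k=[s \in \theta]$ gives (F) for $m_{T,\theta,E}$ when $\theta \ne \emptyset$; the constant in (A) is then $-1+2=1$. Finally, at each step we add~1 only to a value $0$ or $-1$, by Lemma~\ref{lem:straight}(a), and we add~2 only to $-1$. So all values lie in $\{-1,0,1\}$.
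\end{proof}

\subsection{Transparency}

A cluster $B \ne I$ is \defn{transparent} to the side $(q(B),\sigma)$ if $B$ is a singleton, or if $B$ is a thick leaf and $\zeta_B=-\sigma\eta_B$.

\begin{lemma} \label{lem:transp}
Let $B \ne I$ be a cluster and put $q=q(B)$.
\begin{enumerate}[(a)]
\item If $B$ is transparent to $(q,\sigma)$, then on bounded cells
\[ m_B=\sum_{B\text{-walls } t} [s(x,t)_q=\sigma] \cdot \big([s(x,t)|_B=\sigma\eta_B]-[s(x,t)|_B=-\sigma\eta_B]\big). \]
\item If $B$ is transparent to a free side of a cell with face $\gamma$, then $m_B \ne 0$ on this cell if and only if $B$ is matched at $\gamma$.
\item One can put walls on all sides of $B$ so that $m_B \ne 0$. If $B$ is not transparent to $(q,\sigma)$, one can do so with $s(x,t)_q=-\sigma$ for all these walls.
\end{enumerate}
\end{lemma}

\begin{proof}
For a singleton we have $p_B=-1$, so in (a) and (b) we may always compute with $\zeta_B=-\sigma\eta_B$. Then (a) is the definition. In (b) the walls contribute nothing, a free end $\zeta_B$ contributes $[\zeta_B \in E]-1$, and a free end $-\zeta_B$ contributes $[-\zeta_B \in E]$. For leaves, (c) follows from (a). For a non-leaf, use two $B$-walls whose directions are opposite ends different from $\pm\eta_B$; then $m_B=-1$.
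\end{proof}

\section{Bounded cells} \label{s:bounded}

\begin{proposition} \label{prop:bounded}
Every measure $m$ agrees on bounded cells with $m_{T,\theta,\emptyset}$ for a unique pair $(T,\theta)$.
\end{proposition}

For $n=1$, (A) forces the value $-1$. So assume $n \ge 2$. In \S \ref{s:bounded} all cells are bounded.

A cell is \defn{adapted} to a partition of $I$ if each $J_t$ lies in one block. Given a block $C$, we write an adapted cell as $(c,d)$, where $c$ consists of the walls in the orders of $C$, and $d$ is the structure formed by $x$ and the other walls. To \defn{compare} $d$ and $d'$ is to apply (F) to points $x$ and $y$ that share their gaps in exactly the orders of $C$, and have the walls $d$ and $d'$ elsewhere.

\subsection{The leaves} \label{ss:leaves}

By (A), $m$ is not identically zero. Choose a cell of non-zero measure that minimizes $\sum_t (|J_t|-1)$, the sum being over walls. Splitting does not increase this sum, so after splitting in every order we may assume that the sets $J_t$ with $|J_t| \ge 2$ are disjoint. Let $\pi$ be the partition of $I$ into these sets and singletons. The minimum is then $n-|\pi|$.

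Fix $L \in \pi$, and suppose first that $|L| \ge 2$. An adapted cell with no $L$-wall has measure zero, since splitting it in every order gives pieces below the minimum. By splitting and \S \ref{ss:move}, it follows that
\[ m(c,d)=\sum_{L\text{-walls } t} \kappa_d(s(x,t)|_L,t), \]
where $\kappa_d(\gamma,t)$ depends on $t$ only through its position relative to $d$ in the orders outside $L$. Compare $d$ and $d'$ when $c$ has a single $L$-wall $t$, of direction $\gamma$. With $\epsilon=s(x,y)|_L$, we get
\begin{equation} \label{eq:kappa}
\kappa_d(\gamma,t)\big(\kappa_{d'}(-\epsilon,x)+[\epsilon=\gamma]\kappa_{d'}(\gamma,t)\big)=\kappa_{d'}(\gamma,t)\big(\kappa_d(\epsilon,y)+[\epsilon=-\gamma]\kappa_d(\gamma,t)\big).
\end{equation}

If $L=I$, then $\kappa$ depends only on $\gamma$, and $\sum_\gamma \kappa(\gamma)=-1$ by (A). By \eqref{eq:kappa}, $\kappa(\gamma) \ne 0$ implies $\kappa(-\gamma)=0$ and $\kappa(\epsilon)=\kappa(-\epsilon)$ for $\epsilon \ne \pm\gamma$. So $\kappa$ is supported at one vector $\zeta_I$, and $m$ comes from a hierarchy whose root is a leaf. We assume from now on that $L \ne I$.

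Draw $d$ in $\bR^{I \setminus L}$, contracting $x$ and its two walls in each order to a single coordinate. The coordinates of the points of $d$ define a grid of hyperplanes, and the possible positions of $t$ are the regions of this grid. A \defn{nearby copy} $(y,d')$ of $(x,d)$ is obtained by moving each hyperplane slightly, in a direction that we may choose.

Apply \eqref{eq:kappa} to a nearby copy, with $t$ away from the grid. If $\kappa_d(\gamma,t) \ne 0$, then
\[ \kappa_d(\epsilon,y)-\kappa_{d'}(-\epsilon,x)=([\epsilon=\gamma]-[\epsilon=-\gamma])\,\kappa_d(\gamma,t) \]
for all $\epsilon$. The left side does not involve $\gamma$ or $t$, so $\kappa_d$ is supported on one pair $\pm\eta$. This pair is independent of $d$: if $\kappa_{d'}$ had a different pair $\pm\eta'$, then \eqref{eq:kappa} would give $\kappa_d(\pm\eta,t)\kappa_{d'}(\pm\eta',x)=0$ for all positions. By (A) with $J=L$, we have $\kappa_d(\pm\eta,t)=\pm f_d(t)$ for some function $f_d$. Now \eqref{eq:kappa} with $\gamma=\epsilon=\eta$ says that
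\[ (f_d(t)-f_d(y))(f_{d'}(t)-f_{d'}(x))=f_d(y)f_{d'}(x). \]
Taking $t$ near $y$ shows that $f_d(y)f_{d'}(x)=0$, and so
\begin{equation} \label{eq:cross}
(f_d(t)-f_d(y))(f_{d'}(t)-f_{d'}(x))=0.
\end{equation}

Next suppose that $L$ is a singleton, with lower and upper walls $t_-$ and $t_+$. If these lie in the same region, then splitting at a point between them in all orders gives $m(c,d)=2m(c,d)$. Additivity therefore gives $m(c,d)=f_d(t_+)-f_d(t_-)$ for a function $f_d$ on regions. Comparing $d$ and $d'$, with $x$ below $y$ in the order $L$, gives
\[ (f_d(t_+)-f_d(t_-))(f_{d'}(t_+)-f_{d'}(x))=(f_{d'}(t_+)-f_{d'}(t_-))(f_d(y)-f_d(t_-)). \]
Taking $t_-$ near $y$ gives \eqref{eq:cross} again.

We now solve \eqref{eq:cross}. Suppose $f_d$ takes values $\alpha \ne \beta$ on adjacent regions, respectively below and above a hyperplane $t_q=h$. For a nearby copy, \eqref{eq:cross} with $t$ away from the grid gives $\{f_d(y),f_{d'}(x)\}=\{\alpha,\beta\}$. Taking $t$ between the hyperplane and its copy then shows that $f_d(y)=\beta$ if the hyperplane was moved up, and $f_d(y)=\alpha$ if it was moved down. But $f_d(y)$ depends only on how the hyperplanes through $x$ were moved. Hence $h=x_q$, and $f_d$ changes across no other hyperplane. Thus $f_d(t)$ is a constant $\alpha_d$ for $t<_q x$ and a constant $\beta_d$ for $t>_q x$.

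The order $q$ is the same for all non-constant $f_d$, since otherwise we could choose $t$ to make both factors in \eqref{eq:cross} non-zero. If $|L| \ge 2$, the relation $f_d(y)f_{d'}(x)=0$ gives $\beta_d\alpha_{d'}=0$, so either all $\alpha_d$ vanish or all $\beta_d$ vanish. By Lemma~\ref{lem:transp}(a), there are $q(L)$ and $\zeta_L$ such that $m(c,d)$ is $m_L(c)$ times a function of $d$.

This holds for every block. Changing the walls one block at a time, we conclude that on adapted cells
\begin{equation} \label{eq:factor}
m=\Pi:=\Lambda \prod_{B \in \pi} m_B
\end{equation}
for some integer $\Lambda \ne 0$.

\subsection{Contracting a cycle} \label{ss:merge}

Suppose now that $\pi$ is any partition with at least two blocks, that each block $B$ has a hierarchy, an end $\eta_B$ and an order $q(B) \notin B$, and that \eqref{eq:factor} holds on $\pi$-adapted cells. Choose a cycle of the map sending $B$ to the block containing $q(B)$. Let $C$ be the union of this cycle, and let $\pi'$ be the partition obtained by merging it. Then $C$ has a hierarchy, and $\Pi=\mu_C(c)\Pi'(d)$ on $\pi'$-adapted cells $(c,d)$. By Proposition~\ref{prop:exist}, $\Pi$ satisfies (F). Put $\Delta=m-\Pi$.

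\begin{lemma}
If $\Delta \ne 0$ on a $\pi'$-adapted cell, then the cell has a $C$-wall whose direction is an end of $C$.
\end{lemma}

\begin{proof}
Call a wall bad if $J_t$ meets two blocks of $\pi$. Take a counterexample $(x|Y)$ minimizing the sum of $|J_t|$ over bad walls. It has a bad wall $t$. Let $B \in \pi$ meet $J_t$.

Add a point $y$ that shares the gaps of $x$ in exactly the orders of $B$, with $s(x,y)|_B=\pm\eta_B$, choosing the sign so that $y$ separates $x$ from $t$ in some order of $J_t$. By Lemma~\ref{lem:transp}(c), we can give $y$ new $\pi$-adapted walls outside $B$ that make the other factors of $\Pi$ non-zero. The cells $(y|Y)$ and $(y|Y+x)$ are $\pi$-adapted, and $\Delta(x|Y+y)=0$ by minimality. Subtracting (F) for $\Pi$ from (F) for $m$ gives $m_B(y|Y+x)=0$.

Do this twice, placing $y$ in the order $q(B)$ first just below the lower wall of $x$, and then just above the upper wall. The contribution of the wall $x$ to $m_B(y|Y+x)$ changes, so the contribution of the opposite $B$-wall must change as well. That wall can only be $t$. Thus $J_t$ contains $B$ and $q(B)$, and $s(x,t)|_B=\pm\eta_B$. Repeating this around the cycle gives a contradiction.
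\end{proof}

As before, it follows that $\Delta(c,d)=\sum_t \kappa_d(s(x,t)|_C,t)$, summed over such $C$-walls.

Take the cell between two twins along an end of $C$. Replacing a twin by several points with the same sign vector, one for each child of $C$, does not change the value $\mu_C=-1$. Replace both twins in this way, and compare $d$ and $d'$. We get
\[ \Pi'(d)\,\kappa_{d'}(-\epsilon,x)=\Pi'(d')\,\kappa_d(\epsilon,y), \qquad \epsilon=s(x,y)|_C. \]
Once $s(x,y)$ is fixed, the position of $y$ relative to $d$ and that of $x$ relative to $d'$ are independent. Hence there is an even rational-valued function $\kappa$ on $\{\pm 1\}^I$, supported on vectors that restrict to ends of $C$, such that
\[ m(c,d)=\Pi'(d)\Big(\mu_C(c)+\sum_{C\text{-walls } t} \kappa(s(x,t))\Big). \]
Write $\kappa_{xt}=\kappa(s(x,t))$. Now replace only one twin, and let the other be $t$, with direction $\gamma$. By straightness, (F) becomes
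\begin{align}
\kappa_{xt}(\kappa_{xy}+\kappa_{yt}-1)&=\kappa_{xy}\kappa_{yt} && \text{if $s(x,y)|_C=\gamma$,} \label{eq:k1} \\
(\kappa_{xt}-\kappa_{yt})\,\kappa_{xy}&=0 && \text{if $s(x,y)|_C \ne \pm\gamma$.} \label{eq:k2}
\end{align}
Taking all three sign vectors equal in \eqref{eq:k1} shows that $\kappa$ has values in $\{0,1\}$.

If $C=I$, then $\Pi'$ is an integer and (A) gives $\Pi' \cdot (1-\sum\kappa)=1$. So either $\Pi'=1$ and $\kappa=0$, or $\Pi'=-1$ and $\kappa$ is the indicator of a pair of opposite ends. In both cases $m$ has the required form.

Suppose $C \ne I$, and write sign vectors as $(\gamma,\rho)$ with $\rho \in \{\pm 1\}^{I \setminus C}$. By (A), $\sum_\gamma \kappa(\gamma,\rho)=1$ for each $\rho$. If $\kappa$ were independent of $\rho$, this sum would be even. So $\kappa(\gamma,\rho) \ne \kappa(\gamma,\rho')$ for some end $\gamma$ and some $\rho,\rho'$ differing in a single order $q$. Take $s(x,t)=(\gamma,\rho)$ and $s(y,t)=(\gamma,\rho')$. Then $s(x,y)$ can be any $(\gamma,\rho'')$ with $\rho''_q=\rho_q$, and \eqref{eq:k1} gives $\kappa_{xy}=\kappa_{xt}$. The same holds with $\rho$ and $\rho'$ exchanged, so $\kappa(\gamma,\cdot)$ depends only on the entry at $q$. Placing $t$ between $x$ and $y$ in order $q$, \eqref{eq:k2} shows that $\kappa(\epsilon,\cdot)=0$ for $\epsilon \ne \pm\gamma$.

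Thus $\kappa=k_C$, with $q(C)=q$ and $\eta_C$ one of $\pm\gamma$. This proves \eqref{eq:factor} for $\pi'$. Iterating proves the existence statement of Proposition~\ref{prop:bounded}.

\subsection{Uniqueness}

Let $m=m_{T,\theta,\emptyset}$. By the formula, $m$ vanishes on a bounded cell unless it has an $L$-wall for every leaf $L$, and $m$ is non-zero on some cell adapted to the leaves. So the partition found in \S \ref{ss:leaves} consists of the leaves of $T$.

For any partition $\pi$ into non-root clusters, \eqref{eq:factor} holds on adapted cells with $\Lambda=\pm 1$. Thus $m$ determines each factor $m_B$ up to sign. For a leaf this determines $\zeta_B$ and $q(B)$, by Lemma~\ref{lem:transp}(a). For a non-leaf whose $\mu_B$ is already known, it determines $\eta_B$ and $q(B)$. Moreover, any cycle among the blocks of $\pi$ is the set of children of a cluster, because the parent can only shrink in passing from $B$ to the block containing $q(B)$. So we recover $T$ from the leaves upwards, and then $\theta$.

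\section{Unbounded cells} \label{s:unbounded}

Fix $T$ and $\theta$, and write $m_E=m_{T,\theta,E}$. Two functions \defn{agree on} a face if they agree on all cells with that face. The \defn{height} of a face is the largest height in $T$ of a cluster contained in its support, where leaves have height~0, and is $-1$ if there is no such cluster.

\begin{proposition} \label{prop:face}
Let $\Sigma$ be a set of faces closed under taking subsets. Let $\gamma \ne \emptyset$ be a minimal face not in $\Sigma$, and assume that no member of $\Sigma$ has greater height. Suppose a measure $m$ agrees with $m_E$ on $\Sigma$ but not on $\gamma$. Then there are boundary conditions $E_0$ and $E_1$ such that $m_{E_0}$ and $m_{E_1}$ both agree with $m$ on $\Sigma$, and exactly one agrees with $m$ on $\gamma$. They contain the same ends disjoint from $\gamma$ as $E$ does. If $\gamma$ is an end of $I$, then $E_1=E_0 \sqcup \{\gamma\}$.
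\end{proposition}

This completes the proof of Theorem~\ref{thm:class}. Indeed, start with Proposition~\ref{prop:bounded}, and treat the faces in order of height and then of size. The remaining value $m(x|\emptyset)$ is determined by (A).

\begin{proof}
Let $J$ be the support of $\gamma$, and put $\Delta=m-m_E$. In an order $i \in J$, ``beyond'' refers to the direction $\gamma_i$. By \S \ref{ss:move}, the value of $\Delta$ on a cell with face $\gamma$ depends only on the structure $d$ formed by $x$ and its walls outside $J$.

\textit{Step 1: there are two possibilities on $\gamma$.} Extend $\gamma$ to $\epsilon \in \{\pm 1\}^I$. Let $h(d)$ be the value of $m$ on a cell with face $\gamma$ whose walls are $d$ and one further point $t$, with $J_t=J$ and $s(t,x)=\epsilon$. Let $b(d)$ be the value on the bounded cell that also has a wall $t'$ with $J_{t'}=J$ and $s(x,t')=\epsilon$. Comparing $d$ and $d'$ with $s(t,x)=s(x,y)=\epsilon$ gives $h(d)h(d')=h(d')b(d)$. So $h=0$ or $h=b$.

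The same applies to every measure that agrees with $m_E$ on $\Sigma$. Hence such measures have at most two restrictions to $\gamma$, and since two occur, $b \ne 0$. By the formula on bounded cells, $b \ne 0$ implies:
\begin{enumerate}[(i)]
\item every leaf $L$ meeting $J$ lies in $J$, and $\gamma|_L$ is an end of $L$;
\item every leaf transparent to a side in $\gamma$ lies in $J$.
\end{enumerate}
Indeed, a leaf $L$ violating either condition has $m_L=0$ on the cell defining $b(d)$, by Lemma~\ref{lem:transp}(a), and no cluster above it has a wall term. (If $I$ is a leaf, (i) is immediate.)

\textit{Step 2: a cluster in $J$.} Call a cluster $B \subset J$ ordinary if $B \ne I$, $q(B) \in J$ and $\gamma|_B=\pm\eta_B$. If all were ordinary, then (i) and induction would show that $J$ contains every cluster it meets, including $I$, which is not ordinary. So we can choose a minimal cluster $C \subset J$ that is not ordinary. Then $\delta=\gamma|_C$ is an end of $C$. If $\gamma$ is an end of $I$, then $C=I$.

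Let $E_0$ consist of the members of $E$ disjoint from $\gamma$, together with the ends $\gamma|_B$ for ordinary $B$ with $k_B(\gamma)=1$. Put $E_1=E_0 \sqcup \{\delta\}$. For both sets, every ordinary cluster is matched at $\gamma$, so both are boundary conditions. A \defn{companion} of $C$ is a sibling of $C$ or of an ancestor of $C$. The companions partition $I \setminus C$, and
\begin{equation} \label{eq:toggle}
m_{E_1}-m_{E_0}=\pm[\delta \text{ is free}] \prod_{\text{companions } B} m_B,
\end{equation}
where the factors are computed with $E_0$.

For a face $\gamma' \supset \delta$, form $\cl(\gamma') \subset I$ as follows. Start with $C$, and repeatedly add any leaf $L$ that is transparent to a side in $\gamma'$ and has $q(L)$ in the set built so far. By induction, the parent of an added leaf contains $C$, so the added leaves are companions. By (ii), $\cl(\gamma) \subset J$.

\textit{Step 3: a new wall.} Let $(y|Y)$ have face in $\Sigma$. Add a point $x$ beyond $Y$ in the orders of $J$, and outside the gap of $y$ in the other orders. We can give $x$ walls with $\Delta(x|Y) \ne 0$ without affecting $y$. Subtracting (F) for $m_E$ from (F) for $m$ gives $\Delta(x|Y)\,m_E(y|Y+x)=m_E(y|Y)\,\Delta(x|Y+y)$. Therefore
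\begin{equation} \label{eq:wall}
m_E(y|Y+x)=[\text{$x$ is beyond $y$ in all orders of $J$}] \cdot m_E(y|Y).
\end{equation}

\textit{Step 4: some faces are not in $\Sigma$.} Let $\gamma' \supset \delta$ be a face with support $J'=\cl(\gamma')$, and let $K$ be the support of $\gamma \cap \gamma'$. Assume that:
\begin{itemize}
\item each leaf $L \subset J' \setminus C$ either has $L \cup \{q(L)\} \subset K$, or is disjoint from $K$ and matched at $\gamma'$ for $E$;
\item if $C \ne I$ and $\delta=\pm\eta_C$, then $q(C) \notin J'$.
\end{itemize}
We claim that $\gamma' \notin \Sigma$. This is clear if $C=I$, so let $C \ne I$.

By Lemma~\ref{lem:transp}(b),(c), there is a cell $(y|Y)$ with face $\gamma'$ on which $m_B \ne 0$, computed with $E$, for every companion $B$ disjoint from $K$. Add two points $x_0$ and $x_1$ successively as in Step~3, so that $y$ lies between them in the orders of $K$. If $\delta=\pm\eta_C$, then $q(C) \notin J \cup J'$, and we also put them on opposite sides of $y$ in the order $q(C)$.

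On $(y|Y+x_0+x_1)$, straightness gives $m_C=\pm 1$, and $m_L=\pm 1$ for each companion $L \subset K$. No cluster above $C$ has a free end. None has a wall term, since $C$ is not ordinary. So $m_E(y|Y+x_0+x_1) \ne 0$. If $\gamma'$ were in $\Sigma$, two applications of \eqref{eq:wall} would show that this value is zero. This proves the claim.

\textit{Step 5: conclusion.} Apply Step~4 to the restriction of $\gamma$ to $\cl(\gamma)$. By minimality of $\gamma$, we get $J=\cl(\gamma)$. In particular, the leaves in $J \setminus C$ are ordinary. By \eqref{eq:toggle} and Lemma~\ref{lem:transp}(b),(c), $m_{E_0}$ and $m_{E_1}$ differ on $\gamma$.

Suppose they differ on some $\gamma'' \in \Sigma$, and let $\gamma'$ be its restriction to $J'=\cl(\gamma'')$. By \eqref{eq:toggle} and Lemma~\ref{lem:transp}(b), each leaf $L \subset J' \setminus C$ is matched at $\gamma'$ for $E_0$. If $\gamma'|_L=\gamma|_L$, then $L$ is also matched at $\gamma$, and so $q(L) \in K$. Otherwise $\gamma'|_L$ is disjoint from $\gamma$, and $L$ is matched at $\gamma'$ for $E$. Next, suppose $\delta=\pm\eta_C$. Then $q(C) \notin J$, so $\gamma$ has the same height as $C$. If $q(C)$ were in $J'$, then following the cycle would show that $J'$ contains the parent of $C$, contrary to the hypothesis on heights. Thus Step~4 applies and gives a contradiction. So $m_{E_0}$ and $m_{E_1}$ agree on $\Sigma$.

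Finally, in \eqref{eq:wall} take $x$ beyond $y$ in all orders of $J$. Then $x$ occupies exactly those free sides of $(y|Y)$ that lie in $\gamma$. In the formula for $m_E(y|Y+x)$, the members of $E$ meeting $\gamma$ drop out, and the wall terms of $x$ appear. The result is the formula for $m_{E_j}(y|Y)$, with $j=k_C(s(y,x))$, or $j=0$ if $C=I$. Hence $m_E$, $m_{E_0}$ and $m_{E_1}$ agree on $\Sigma$. By Step~1, exactly one of the last two agrees with $m$ on $\gamma$.
\end{proof}

\section{Counting the measures} \label{s:count}

\subsection{The recursion} \label{ss:rec}

We work with power series in $u,v,w,\tau$. Put $\ell(z)=-\log(1-z)$ and $\partial_u=\tau u\,\partial/\partial u$, and define $\partial_v$ and $\partial_w$ similarly. Let $U,V,W$ be the values of $e^{2z}-1-2z$ at $z=u,v,w$. The unknowns are series $F(u,v,w)$, $G(v,w)$ and $H(w)$ with no terms of degree less than~2.

Let $M$ be the $3 \times 3$ Jacobian matrix, formed with $\partial_u,\partial_v,\partial_w$, of
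\begin{equation} \label{eq:M}
(F,F,F)+(U+2V+W,\ \tfrac12 U+2V+W,\ 2V+W)+(u+2v+w,\ 2v+w,\ 2w).
\end{equation}
Let $M'$ be the $2 \times 2$ Jacobian matrix, formed with $\partial_v,\partial_w$, of
\begin{equation} \label{eq:Mp}
(2G,2G)+(2V+2W,\ V+2W)+(2v+2w,\ 2w).
\end{equation}
Put $\alpha=2\tau v$, $\beta=2\tau w$, $Z=\beta+\partial_wW$, and
\[ P=\frac{\partial_vV}{1-\alpha}, \qquad Q=\frac{\partial_wW}{1-\beta}, \qquad X=Q+\frac{P}{1-\beta}, \qquad R=\frac{\partial_vG}{1-\alpha}+\frac{\partial_wG}{1-\beta}. \]
Define $N_0,N_1,N_2$ by \emph{deleting the terms linear in $\tau$} from the following expressions:
\begin{align*}
N_0:\quad & \tr\ell(M)-\ell(\alpha)-\ell(\beta)-\left(\ell(P)+\frac{X(1+Q)}{1-P}-\frac{Q^2}{2}\right) \\
& \qquad -\left(2R+\frac{\beta\,\partial_vG}{(1-\alpha)(1-\beta)}+\frac{(P+X)R}{1-P}-\frac{2\,\partial_wH}{1-\beta}\right), \\
N_1:\quad & \tr\ell(M')-\ell(Z)-\frac{\partial_wW+4\,\partial_wH}{1-Z}, \\
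N_2:\quad & \tfrac12\,\ell(\beta+2\,\partial_wW+4\,\partial_wH).
\end{align*}
Put $N=N_0+N_1+N_2$. The recursion is
\begin{equation} \label{eq:rec}
F=N|_{\tau=2}, \qquad G=(N_1+2N_2)|_{\tau=1}, \qquad H=N_2|_{\tau=1}.
\end{equation}
In each degree, the right sides involve only terms of $F,G,H$ of lower degree, so there is a unique solution. Theorem~\ref{thm:count} asserts that
\begin{equation} \label{eq:an}
\sum_{n \ge 1} a(n)\frac{z^n}{n!}=4(e^{2z}-1-z)+\big(N|_{\tau=1}+\tfrac12 N|_{\tau=2}\big)\Big|_{u=v=w=z}.
\end{equation}

\subsection{Edges and squares}

Fix a hierarchy on $C$ and a set $S$ of sides. Let $\cM_C(S)$ be the set of restrictions of $\mu_C$ to the faces contained in $S$, as $E$ varies. Two elements belong to the same \defn{family} if they agree on all these faces except possibly the ends of $C$. For a given family, let $D$ be the set of ends on which its members do not all agree.

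By Lemma~\ref{lem:straight}(a), the value of $\mu_C$ on the cell $(x|\{t\})$ whose face is an end $\delta$ is $0$ or $-1$. Call $\delta$ \defn{open} if it is $-1$.

\begin{lemma} \label{lem:family}
Taking the set of open ends in $D$ gives a bijection from a family to the subsets of $D$ of the form $\emptyset$, $\{\delta\}$ or $\{\delta,-\delta\}$.
\end{lemma}

\begin{proof}
The map is injective by \S \ref{ss:move}. If $\delta$ is open, then $m_B \ne 0$ on the above cell for each child $B$. This says that $k_B(\delta) \ne [\delta|_B \text{ is open}]$, so $\delta|_B$ determines $\delta_{q(B)}$. Hence two open ends that share a side are equal. Given a member and $\delta \in D$, Proposition~\ref{prop:face} gives two members, in which $\delta$ is pure and is respectively open and not open. It changes nothing on $-\delta$. Applying it to $\delta$, and then to $-\delta$ if $-\delta \in D$, gives all the subsets listed.
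\end{proof}

An \defn{edge in direction $\delta$} is a pair of members that differ only on $\delta$. A \defn{square} consists of the four members corresponding to the subsets of a pair $\{\pm\delta\} \subset D$. The proof shows that an element lies on an edge in direction $\delta \subset S$ if and only if it comes from some $E$ for which $\delta$ is pure. The analogous statement holds for squares.

Give $S$ a weight, the product over the orders of $w$, $v-w$ or $u-2v+w$, according as $S$ contains two, one or no sides in that order. For a single order, the total weight is $u$, the weight of containing a given side is $v$, and the weight of containing both is $w$.

Sum over all $n$, all hierarchies on $\{1,\ldots,n\}$ whose root has $r \ge 2$ children, and all $S$, using this weight times $\tau^r/n!$. Let $N_0$, $N_1$ and $N_2$ now denote the resulting series for families, for pairs (family, $\delta \in D$), and for squares. Define $F,G,H$ by \eqref{eq:rec}. By Lemma~\ref{lem:family}, $N$ counts elements, $F$ counts elements together with a choice of $\eta_C$, $G$ counts edges, and $H$ counts squares.

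Setting $u=v=w$ forces $S$ to contain all sides. A root with $r$ children has $1+2^{r-1}$ twists, and a hierarchy whose root is a leaf gives four measures. So \eqref{eq:an} follows from Theorem~\ref{thm:class}. It remains to prove the formulas for the $N_i$.

\subsection{Ports}

Let $C$ be a non-leaf. For a child $B$, the sides $(q(B),\pm 1)$ are the \defn{exit ports} of $B$ and the \defn{entry ports} of $B^+$. An exit port is a \defn{source} of $B$ if $B$ is not transparent to it. So a singleton has no source, a thick leaf has one, and a non-leaf has two.

Fix $E$. An entry port of a leaf $L$ lies in a unique end of $L$. If this end lies in $S$, we say that the port \defn{flows} to the unique exit port that, together with this end, makes $L$ matched. An entry port of $B$ is \defn{live} if it is reached from a source by a possibly empty flow that does not pass through $B$. It is \defn{fresh} if that source can be taken to belong to a child other than $B$.

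Let $S_B$ consist of the sides of $B$ in $S$, with the entry ports that are not live removed. An end $\pm\eta_B \subset S_B$ is \defn{absorbed} if its entry port is not fresh.

\begin{lemma} \label{lem:ports}
Two boundary conditions $E$ and $E'$ give the same family if and only if, for each child $B$, their functions $\mu_B$ agree on all faces in $S_B$ except the absorbed ends. In that case they have the same live ports and the same fresh ports.
\end{lemma}

\begin{proof}
Giving the same family means that the products $\prod_B m_B$ agree on all faces in $S$ that are not ends of $C$.

Suppose they do, and take a face in $S_B$ that is not an absorbed end. If it contains an entry port, choose a shortest flow to this port from a source, and adjoin the ends that the flow traverses. The resulting face lies in $S$ and is not an end of $C$. By Lemma~\ref{lem:transp}(b),(c), we can choose walls making all factors other than $m_B$ non-zero. By induction on the length of the flow, these factors are the same for $E$ and $E'$. So the two functions $\mu_B$ agree on the given face.

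Conversely, suppose the condition on the children holds. A flow witnessing that a port is live enters leaves only at fresh ports. So $E$ and $E'$ have the same live and fresh ports, and the condition is symmetric. Take a cell with $\prod_B m_B \ne 0$ for $E$, whose face $\gamma \subset S$ is not an end of $C$. If $\gamma$ contains a port that is not a source, then by Lemma~\ref{lem:transp}(b) it contains an end of the preceding leaf, whose entry port flows to that port. Trace backwards in this way from an entry port of $B$ in $\gamma$. Since $\gamma$ is not an end of $C$, we reach a source before passing through $B$, and if this source belongs to $B$ then $\gamma|_B \ne \pm\eta_B$. Thus every $\gamma|_B$ lies in $S_B$ and is not absorbed, so the two products agree on the cell.
\end{proof}

\subsection{States}

A \defn{state} assigns to each child $B$ a set $A_B$ of entry ports and an element of $\cM_B(S \setminus \{\text{entry ports not in } A_B\})$, in such a way that $A_{B^+}$ consists of the sources of $B$ and the ports to which $A_B$ flows. The set $A_B$ contains the live ports, so a state determines a family by Lemma~\ref{lem:ports}. Every family arises in this way: take all ports reached from sources.

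We claim that the states with $r$ children have generating function $\tr(M^r)/r$. Put $\phi(A)=(1,|A|/2,[|A|=2])$. If $|A_B|=2$, the possible data on $B$, weighted by $\phi(A_{B^+})$, are counted by \eqref{eq:M}. Its three summands correspond to non-leaves, thick leaves and singletons. For example, a singleton has $4$, $2$ or $1$ choices according as $S$ contains two, one or none of its sides, which gives $u+2v+w$. In the same way a thick leaf has total weight $U+2V+W$, and its non-source exit port is reached with weight $2V+W$.

After summing over hierarchies, our counts are invariant under reversing an order. Indeed, the normalizations in \S \ref{ss:formula}(c) can be restored after a reversal, because on bounded cells negating both $\zeta_L$ and $\eta_L$ changes the signs of $m_L$ and of its parent's $\lambda$; and as $E$ varies, $\mu_C$ runs over all measures with the given bounded part.

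It follows that restricting the entry ports to $A_B$ multiplies the three weights $u,v,w$ of the entry order by the entries of $\phi(A_B)$. Choosing the entry order therefore amounts to applying $\phi(A_B) \cdot (\partial_u,\partial_v,\partial_w)$. So the transfer matrix on the sizes $|A_B|$ is conjugate to $M$ or its transpose, and the claim follows.

We need some finer weights. An \defn{arc} is a maximal run of singletons, possibly empty, together with the next child. Suppose both initial ports of an arc belong to the state. Along the flow from one specified port, each singleton has weight $\alpha$. If the flow from the other port is to avoid it, that flow is forced for as long as it exists. A singleton at which both flows exist has weight $\beta$ if they stay apart, and also weight $\beta$ if they merge.

If the arc ends in a thick leaf, say that an initial port \defn{passes} if it flows to the non-source exit port. We obtain the following weights.
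\begin{itemize}
\item A specified port passes and the other does not: $P$.
\item Both pass, through different ends of the thick leaf: $Q$.
\item Both pass, after merging: $\beta P/(1-\beta)$.
\end{itemize}
So a specified port passes with weight $X$, and some port passes with weight $P+X$.

Suppose instead that the arc ends in a non-leaf $B$. Edges in a direction $\pm\eta_B$ containing a given port of $A_B$ have weight $\partial_vG+[|A_B|=2]\,\partial_wG$; here the two choices of $\eta_B$ cancel the factor $\frac12$ from prescribing the port. So the edges whose port is reached from a specified initial port and not from the other have weight $R$. Those whose port is reached from both have weight $\beta\,\partial_vG/((1-\alpha)(1-\beta))$.

\subsection{The formula for $N_0$}

We correct the count of states to a count of families. Throughout, terms with $r=1$ are discarded.

\textit{At least two children are non-leaves.} Each $A_B$ is the set of fresh ports, so states and families correspond bijectively.

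\textit{All children are singletons.} There is one family. The singleton part of $M$ is triangular with diagonal $\tau u,\alpha,\beta$, so we subtract $\ell(\alpha)+\ell(\beta)$.

\textit{Exactly one child $B$ is a non-leaf.} The ports in the state are the live ones, and those entering leaves are fresh. By Lemmas~\ref{lem:family} and~\ref{lem:ports}, the states giving one family form a point, an edge or a square of $\cM_B(S_B)$, in absorbed directions. So we subtract the absorbed edges and add back the squares with both directions absorbed.

If there is one arc, every edge in a direction $\pm\eta_B$ is absorbed. These edges have weight $2R+\beta\,\partial_vG/((1-\alpha)(1-\beta))$, and the squares have weight $2\,\partial_wH/(1-\beta)$.

If there are several arcs, an edge is absorbed exactly when some port passes in the first arc after $B$, only the non-source port passes in each middle arc, and only the non-source port of the last arc reaches the edge. This has weight $(P+X)R/(1-P)$. The two directions cannot both be absorbed.

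\textit{All children are leaves, and $k \ge 1$ of them are thick.} Call a state normal if, at each thick leaf, every port of the state that flows through it to the non-source exit port is fresh. In a normal state all ports are live, and those entering singletons are fresh. The flow at fresh ports is equivalent to the family, by Lemma~\ref{lem:ports}, and the remaining ports must flow to sources. So each family has exactly one normal state.

Suppose a port violates normality at a thick leaf $L$. Tracing it backwards shows that some port passes in every arc. Give an arc type $P$ if only its non-source initial port passes, and type $X$ if its source passes; type $Q$ is a special case of type $X$. For $k=1$, every such state is non-normal. For $k \ge 2$, a violation at $L$ occurs exactly when the arc ending at $L$ has type $P$ or $Q$ and the $k-2$ preceding arcs have type $P$. The non-normal states thus have the cyclic words $P^k$, $XP^{k-1}$ and $XP^{k-2}Q$. Only $QQ$ arises twice in this list. Their weight is $\ell(P)+X(1+Q)/(1-P)-Q^2/2$.

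Together these four cases give the formula for $N_0$.

\subsection{The formulas for $N_1$ and $N_2$}

An end $\delta \subset S$ belongs to $D$ exactly when the family comes from some $E$ for which $\delta$ is pure. So every pair (family, $\delta \in D$) comes from a state with the following properties: each $A_B$ contains the port in $\delta$, and the element chosen for $B$ is the matched member of an edge in direction $\delta|_B=\pm\eta_B$. Conversely, each such state gives such a pair.

We count these states as before, summing over $\delta$ and using $(1,[|A|=2])$ in place of $\phi(A)$. The data on one child are counted by \eqref{eq:Mp}. The factors~2 record the choice of $\eta_B$ for a non-leaf, and of $\delta|_B$ for a leaf. For a thick leaf, the exit port in $-\delta$ is a source for half of the choices of $\zeta_L$, which gives the entry $(V+W)+W$. So these states have generating function $\tr\ell(M')$.

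A port in $-\delta$ can be reached only along $-\delta$. If at least two children have a source in $-\delta$, all ports of the state in $-\delta$ are fresh, and different states give different pairs. If just one child $B$ has such a source, two states give the same pair exactly when the flow follows $-\delta$ through all other children and the states differ by an edge of $B$ in direction $-\delta|_B$. These coincidences have weight $(\partial_wW+4\,\partial_wH)/(1-Z)$. If no child has such a source, a state contains either none or all of the ports in $-\delta$. States of the second kind are redundant, and have weight $\ell(Z)$. This gives $N_1$.

Finally, a square in the directions $\pm\delta$ amounts to a square in the directions $\pm\delta|_B=\pm\eta_B$ for each child. A singleton has weight $\beta$, a thick leaf $2\,\partial_wW$, and a non-leaf $4\,\partial_wH$. Dividing by~2 for the sign of $\delta$ gives $N_2$. This proves \eqref{eq:an}, and with Appendix~\ref{s:small} it proves Theorem~\ref{thm:count}.

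\section{The rate of growth} \label{s:growth}

We now prove Theorem~\ref{thm:growth}. Let $F_n$ and $G_n$ be the parts of degree $n$. By \eqref{eq:an}, it suffices to find the limit of $(F_n(1,1,1)/n!)^{1/n}$.

\subsection{A differential equation}

Let $\cD$ be the derivation with
\[ \cD u=u(u+2v+w), \qquad \cD v=v(2v+w), \qquad \cD w=2w^2. \]
Its integral curve through $(1,1,1)$ is given, with $\xi=\sqrt{1-2z}$, by
\[ w=\frac{1}{\xi^2}, \qquad v=\frac{1}{\xi(2\xi-1)}, \qquad u=\frac{v}{1-\int_0^z v}=\frac{v}{1+\frac12\log(2\xi-1)}. \]
The radius of convergence of $u$ is $z_0=(4-(1+e^{-2})^2)/8$. We must show that the limit is $4/z_0$.

Substitute these series for $u,v,w$, so that $\cD$ becomes $d/dz$, and write $\preceq$ for coefficientwise inequality in $z$. The derivation $\cD$ takes each of $w$, $v-w$ and $u-2v+w$ to a polynomial in these three with non-negative coefficients. So the weight of every $S$ is $\succeq 0$, and inequalities between counts give inequalities $\preceq$.

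Put $G_v=v\,\partial G_{n-1}/\partial v$ and $G_w=w\,\partial G_{n-1}/\partial w$. Both are $\succeq 0$: the first counts edges with one port removed, and the second counts the increase when it is restored, which is non-negative as edges lift to any larger $S$. By \S \ref{ss:rec}, roots whose two children are a singleton and a non-leaf contribute
\begin{equation} \label{eq:mainterm}
4F_{n-1}'+8wG_v \ \text{ to $F_n$}, \qquad 4(v+w)G_v+4wG_w \ \text{ to $G_n$}.
\end{equation}

\subsection{The lower bound}

We have $F_n \succeq 4F'_{n-1}$ and $F_2 \succeq (1-\int_0^z v)^{-1}$. The coefficients of the last series are positive and supermultiplicative, so their $n$th roots tend to $1/z_0$. Differentiating $n-2$ times at $z=0$ gives the lower bound.

\subsection{The upper bound}

Fix $z_1<z_0$, and let $g_n$ be the least number with
\[ n\big(F_n+2G_n+4(2u)^n/n!\big) \preceq g_n(z_1-z)^{-n}. \]
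Since $w \preceq v$, the contribution of \eqref{eq:mainterm} to $F_n+2G_n$ is $\preceq 4(F_{n-1}+2G_{n-1})'$. For any root, an element of $\cM_C(S)$ is determined by elements of the sets $\cM_B(S)$ up to at most four choices, and there are at most twice as many edges as elements. Hence, for a constant $K$ and all $n \ge 5$,
\[ g_n \le 4n\,g_{n-1}+Kn\sum \prod_i 2g_{n_i}. \]
The sum is over compositions of $n$ with at least two parts, other than $(1,n-1)$ and $(n-1,1)$. The contributions of a single leaf, and of a singleton with a leaf, are absorbed by the term $(1,\ldots,1)$.

Fix $\rho>4$, and choose $K_1 \ge 1$ with $g_n \le K_1\rho^n$ for $n \le 4$. We claim that if $A$ is a large integer, then
\[ g_n \le K_1\rho^n A(A+1)\cdots(A+n-5) \]
for all $n$, the product being empty for $n \le 4$. By induction, the term $4n\,g_{n-1}$ is at most $4/\rho$ times this bound.

Consider a composition with $l$ parts of size at least~4, and put $d=\sum_i \min(n_i,4)-4$. Then $d \ge \max(1,2l)$, and there are at most $d+4$ parts. The inductive bound for its term lacks the largest $d$ factors of the claimed bound, whose product is at least $((A+n-5)/e)^d$. For given $d$ and $l \ge 1$ there are at most $2^{d+4}n^{l-1}$ compositions. For $l=0$ there are at most $2^{d+4}$, and $n=d+4$. So the second term is at most $\sum_{d \ge 1}(K_2/\sqrt{A})^d$ times the claimed bound, with $K_2$ independent of $A$ and $n$. For large $A$ this factor is less than $1-4/\rho$, which proves the claim.

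Thus $\limsup (F_n(1,1,1)/n!)^{1/n} \le \rho/z_1$. Letting $\rho \to 4$ and $z_1 \to z_0$ completes the proof.

\appendix

\section{Small dimensions} \label{s:small}

\noindent
\textit{Dimension 2.} In degree~2 the recursion gives
\[ N=\tau^2(\tfrac12u^2+2v^2+w^2), \qquad G=2v^2+2w^2, \qquad H=w^2. \]
So $a(2)=16+2! \cdot 3 \cdot \frac72=37$. In the numbering of \cite[Appendix~C]{Sno}, the root is a leaf for measures 1--8, 21--24, 28, 29, 32 and~33. The cycle of two singletons gives 9--12, 25, 30 and~34 when $\theta=\emptyset$, and its two other twists give the remaining fourteen.

\medskip\noindent
\textit{Dimension 3.} In degree~3 we find
\begin{align*}
N&=\tau^2(8u^3+12u^2v+4u^2w+48v^3+32v^2w+24w^3)+\tfrac13\tau^3(u^3+8v^3+4w^3), \\
G&=\tfrac{104}{3}(v^3+w^3)+24v^2w, \qquad H=\tfrac{52}{3}w^3.
\end{align*}
So $a(3)=32+3!\,(3 \cdot 128+5 \cdot \frac{13}{3})=2466$.

\medskip\noindent
\textit{Dimension 4.} The table lists the contributions to the degree~4 part of $N$ at $u=v=w=\tau=1$, according to the children of the root. We write $1$ for a singleton, $L_j$ for a leaf of size $j$, and $B_j$ for a non-leaf of size $j$.
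\begin{center}
\begin{tabular}{ccccc|cc|c}
$1,L_3$ & $1,B_3$ & $L_2,L_2$ & $L_2,B_2$ & $B_2,B_2$ & $1,1,L_2$ & $1,1,B_2$ & $1,1,1,1$ \\ \hline
40 & 4992 & 120 & 512 & 536 & 96 & 240 & $25/4$
\end{tabular}
\end{center}
So $a(4)=64+4!\,(3 \cdot 6200+5 \cdot 336+9 \cdot \frac{25}{4})=488134$.

\begin{thebibliography}{Sno3}

\bibitem[HNS]{HNS} N.~Harman, I.~Nekrasov, A.~Snowden. Arboreal tensor categories. arXiv:2308.06660.

\bibitem[HS]{HS} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem[NS]{NS} I.~Nekrasov, A.~Snowden. Upper bounds for measures on distal classes. arXiv:2407.19131.

\bibitem[Sno1]{colored} A.~Snowden. Measures for the colored circle. arXiv:2302.08699.

\bibitem[Sno2]{Sno} A.~Snowden. The thirty-seven measures on permutations. arXiv:2404.08775.

\bibitem[Sno3]{posets} A.~Snowden. Measures on partial orders. arXiv:2609.02021.

\end{thebibliography}

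\end{document}
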